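# Sorting evolving data: tight bounds for adversarial and random swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden order on $n$ items undergoes $\alpha$ adjacent swaps after every comparison. It was known that a list with $O(n)$ inversions can be maintained, with high probability, when the swaps are random and $\alpha$ is constant. We show that no randomness is needed: a deterministic algorithm maintains $O(\alpha n)$ inversions against every sequence of swaps. For random swaps we obtain $O(n\sqrt\alpha)$ inversions with probability $1-e^{-n}$. Both bounds are optimal in $n$ and $\alpha$. We also prove that repeated insertion sort maintains $O(n)$ inversions under random swaps for every constant $\alpha$, which was known only for $\alpha=1$.

## 1. Introduction

We use the model of Anagnostopoulos, Kumar, Mahdian and Upfal [2]. There is a hidden total order on $n$ items, initially arbitrary. In each step the algorithm compares two items and may then change its published list arbitrarily. The hidden order then undergoes *swaps*, each exchanging two items of consecutive rank. Let $\alpha\ge1$ be an integer, which may depend on $n$.

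- In the **random model**, each step has $\alpha$ swaps at independent uniform locations.
- In the **adversarial model**, each step has at most $\alpha$ arbitrary swaps, chosen with full knowledge of the algorithm.

Let $I_t$ be the Kendall tau distance (the number of inverted pairs) between the list and the hidden order after step $t$.

### Previous results

The following results concern random evolution.

- Anagnostopoulos et al. [2] proved an $\Omega(n)$ lower bound and an $O(n\log\log n)$ upper bound.
- Besa, Devanny, Eppstein, Goodrich and Johnson [4] proved that, for $\alpha=1$, repeated insertion sort achieves $O(n)$ with probability $1-e^{-\Omega(n^{1/6})}$. They asked for an extension to larger constant $\alpha$ and to other classical algorithms.
- Giakkoupis, Kiwi and Los [6] proved the strongest previous bounds. Their Naive Sort, which compares a random adjacent pair, achieves $O(n)$ with high probability for every constant $\alpha$, also under more general random perturbations. For growing $\alpha$, their $O(\alpha\log n)$ bound on the maximum displacement gives $I_t=O(\alpha n\log n)$.
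- Alpay and Sarıoğlu [3] gave linear lower bounds with explicit constants for restricted algorithms in a Poisson variant, and measured the steady state of bubble sort.

Adversarial evolution has been studied for label tracking on trees, with a different oracle [1]. To our knowledge, no linear bound was known for sorting under adversarial swaps, and the optimal dependence on $\alpha$ was unknown in both models.

### New results

All constants, including those in $O(\cdot)$, are absolute.

**Theorem 1 (adversarial swaps).** There is a deterministic algorithm, given $n$ and $\alpha$, such that in the adversarial model $I_t\le C\alpha n$ for all $t\ge Cn\log n$.

**Theorem 2 (random swaps).** There is a deterministic algorithm, given $n$ and $\alpha$, such that in the random model $\Pr[I_t>Cn\sqrt\alpha]\le e^{-n}$ for each $t\ge Cn\log n$.

**Theorem 3 (classical algorithms).** In the random model:

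- (a) Repeated bubble sort satisfies $\Pr[I_t>C\alpha n]\le e^{-n}$ for each $t\ge3n^2$.
- (b) Repeated insertion sort satisfies $\Pr[I_t>C\alpha^2n]\le Cne^{-n}$ for each $t\ge C\alpha n^2$.

**Theorem 4 (optimality).** There is $c>0$ such that the following holds for all large $n$, every $t\ge n$, and every algorithm, randomized or not.

- (a) In the random model with $\alpha\le n^2$, we have $I_t\ge cn\sqrt\alpha$ with probability at least $1-e^{-cn}$.
- (b) If $\alpha\le n$, a randomized adversary that never observes the algorithm can force $I_t\ge c\alpha n$ with probability at least $1-e^{-cn}$.

Thus the optimal distance is $\Theta(n\sqrt\alpha)$ for random swaps and $\Theta(n\alpha)$ for adversarial swaps, until these reach the trivial bound $n^2$.

Even at $\alpha=1$, Theorem 1 strengthens the guarantee of [4]: it holds with certainty and for every evolution. The algorithms of [4, 6] cannot give Theorem 1. They remove at most one inversion per step, so an adversary with $\alpha=2$ drives them to distance $\binom n2$.

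We do not optimize constants or claim that $\alpha^2$ is tight in Theorem 3(b). We also do not treat the bursty schedules allowed in [6].

### Ideas and credit

The algorithm for Theorem 1 sweeps over blocks of $\Theta(\alpha)$ items in both directions and recurses where the sweeps found much disorder. The key step (Lemma 9) shows that an adversary cannot hide many inversions from both sweeps.

The division into long and short rounds follows [4]. Separating sorting from evolution by an auxiliary permutation, and playing linear progress against square-root diffusion, follows [6]. Block sweeps with approximate comparators resemble Goodrich's Zig-zag Sort [7]. Cascades of halvers go back to [8].

## 2. Tools

A *comparator* acts on two wires and puts the larger value on a designated one. Besides standard probability inequalities, we use three facts.

- **(F1)** [5] The Kendall distance $\operatorname{dist}$ and the footrule $F$ (the sum of absolute differences in position) satisfy $\operatorname{dist}\le F\le2\operatorname{dist}$.
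- **(F2)** [8] There are sorting networks on $n$ wires with $O(n\log n)$ comparators.
- **(F3)** [8, 9] For even $m$ and $0<\delta<1/2$, there is a *$\delta$-halver* on $m$ wires with $O(m/\delta^2)$ comparators. On any 0–1 input with $k\le m/2$ ones, it leaves at most $\delta k$ ones outside a designated half of the wires.

### Frozen runs

Fix a set of items and rank them $1,2,\dots$ among themselves. A hidden swap either leaves these ranks unchanged or exchanges two ranks $\theta,\theta+1$. In the latter case it is a *swap at $\theta$*. For a threshold $\theta$, an item is *high* if its rank exceeds $\theta$, and *low* otherwise.

Suppose some of these items pass through comparators and wire permutations while the order evolves. The *real run* records the current rank on each wire. The *frozen run* applies the same operations to the initial rank vector, with no swaps.

**Lemma 5.** For convex $\phi$, applying the same comparator to vectors $a$ and $b$ does not increase $\sum_i\phi(a_i-b_i)$. Consequently, after $m$ swaps the real and frozen rank vectors are within $\ell_1$ distance $2m$. If $m_\theta$ of the swaps are at $\theta$, their high/low patterns for $\theta$ differ on at most $2m_\theta$ wires.

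*Proof.* If $x\le x'$ and $y\le y'$, convexity gives
$$\phi(x-y)+\phi(x'-y')\le\phi(x-y')+\phi(x'-y).$$
This proves the first claim. Apply it with $\phi=|\cdot|$ to the rank vectors and to their indicators of being high. A swap changes the rank vector by at most 2 in $\ell_1$. Only a swap at $\theta$ changes the indicator for $\theta$, and it changes at most two entries. ∎

### A linear-size approximate merge

Fix $\varepsilon=2^{-18}$.

**Lemma 6.** There is an integer constant $\Gamma$ with the following property. For every power of two $w$, there is a network of $\Gamma w$ comparators on two groups $Y,X$ of $w$ wires each. On any 0–1 input with $k$ ones in $Y$ and $f$ ones in $X$, the final number $k'$ of ones in $Y$ satisfies
$$k'\ \ge\ k+(1-\varepsilon)\min(w-k,f)\ \ge\ (1-\varepsilon)\min(w,k+f).\tag{1}$$

*Proof.* Let $\delta_j=1/(8(j+1)^2)$, so that $\sum_{j\ge0}\delta_j<1/4$. One *stage* does the following.

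1. For $j=0,\dots,\log_2w-1$, apply a $\delta_j$-halver to the first $w/2^j$ wires of $X$, sending ones to the first half.
2. Do the same in $Y$ with zeros in place of ones.
3. For every $i$, compare $X_i$ with $Y_i$ and put the maximum in $Y$.

A stage has $O(\sum_jw2^{-j}(j+1)^4)=O(w)$ comparators.

Suppose $\min(w-k,f)\ge1$, and let $g$ be the largest power of two not exceeding it. We claim that step 1 puts at least $3g/4$ ones on the first $g$ wires of $X$. By monotonicity we may assume that $X$ has exactly $g$ ones. Each halver on at least $2g$ wires loses at most $\delta_jg$ of them, and the later halvers act within the first $g$ wires. This proves the claim.

Likewise, the first $g$ wires of $Y$ receive at least $3g/4$ zeros. So step 3 moves at least $g/2\ge\min(w-k,f)/4$ ones into $Y$. Each such move decreases both $w-k$ and $f$ by one. A stage therefore multiplies $\min(w-k,f)$ by at most $3/4$, and a constant number of stages gives (1). Pad with redundant comparators to reach exactly $\Gamma w$. ∎

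### Sweeps

Given a power of two $w<n$, pad the list to length $n'=Nw<n+w$ with dummy items of fixed ranks $n+1,\dots,n'$. A comparison involving a dummy uses an idle step. Dummies are omitted from the output, which cannot add inversions.

Divide the list into $N$ blocks of size $w$. *Boundary $v$* lies between blocks $v$ and $v+1$.

A *forward merge* at boundary $v$ runs the network of Lemma 6 with block $v$ as $Y$ (the *carry*) and block $v+1$ as $X$. It stores the resulting groups $X'$ and $Y'$ as blocks $v$ and $v+1$, respectively. Thus the carry moves to the right.

A *forward sweep* of an interval of blocks merges at its internal boundaries from left to right. A *backward sweep* is the mirror image, with both the list and the order reversed.

## 3. Adversarial swaps: proof of Theorem 1

Let $w$ be the least power of two such that
$$3\alpha\Gamma w\le\varepsilon w^2.\tag{2}$$
Then $w=\Theta(\alpha)$. If $w\ge n$ the theorem is trivial, so assume $w<n$. Call a merge *active* if $|Y\cap Y'|\ge w/16$, that is, if at least $w/16$ items stay in the carry.

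**Procedure Repair$(J)$**, for an interval $J$ of $\ell\ge2$ blocks:

1. Run a forward sweep on one copy of $J$, and then a backward sweep on another copy. Replace $J$ by the copy with more active merges, breaking ties arbitrarily.
2. *Mark* each internal boundary whose merge was active in at least one sweep. Call an internal boundary *calm* if, in every interval of consecutive internal boundaries containing it, at most $1/8$ of the boundaries are marked.
3. Cut $J$ at its calm boundaries into *pieces*. Run Repair on each piece with at least two blocks, one after another. A piece may be all of $J$.

**The algorithm** runs the network (F2) once and then repeats Repair on the whole list. Each repetition is a *round*.

A *call* means one execution of steps 1–2, and its *size* is $\ell-1$. It takes $2\Gamma w(\ell-1)$ steps, so by (2) it sees at most $\varepsilon w^2(\ell-1)$ swaps.

Let $K$ count the inverted pairs lying in different blocks. Then $I_t\le K+Nw^2/2$, and a swap changes $K$ by at most one.

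### One merge

During a call, rank the items of $J$ among themselves. Let $k_r$ be the number of carry items of rank greater than $r$. The *deficit* of the carry at threshold $\theta$ is
$$\Psi_\theta=\sum_{r=1}^{\theta}(w/2-k_r)_+ .$$

**Lemma 7.** Consider a forward merge, and let $s=|Y\cap Y'|$.

- (a) Measured in the hidden order at the start of the merge, the merge changes $K$ by at most $4\varepsilon w^2-s^2$.
- (b) The change in $\Psi_\theta$ over the merge is at most $\varepsilon w^2$. If the merge is inactive and $X$ initially has at least $w/4$ low items, the change is at most $\varepsilon w^2-w^2/32$.

The mirror statements hold for backward merges.

*Proof.* Temporarily rank the $2w$ items among themselves. Let $f_r$ count the items of $X$ of rank greater than $r$. The number of pairs $(x,y)\in X\times Y$ with $x>y$ is
$$\sum_{r=w+1}^{2w}r-\sum_{y\in Y}\operatorname{rank}(y)=\sum_{r=0}^{2w-1}\min(w-k_r,f_r).$$
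By (1), the frozen run reduces this number to at most $\varepsilon w^2$. By Lemma 5, the real run ends with at most $2\alpha\Gamma w$ more. Evaluating the real output in the starting order adds at most $\alpha\Gamma w$. Hence, in the starting order,
$$\#\{(x,y)\in X'\times Y':x>y\}\le E:=2\varepsilon w^2.\tag{3}$$

(a) Only pairs within the two blocks affect the change in $K$. After the merge they contribute at most $E$. The sets $Y\cap Y'$ and $X\cap X'$ both have size $s$. By (3), at least $s^2-E$ pairs between them were inverted before the merge. So the change is at most $2E-s^2$.

(b) Return to ranks in $J$. In the frozen run no $k_r$ decreases, by (1). By Lemma 5, the real deficit exceeds the frozen deficit by at most $2\alpha\Gamma w\le\varepsilon w^2$. It remains to show that, under the extra hypotheses, the frozen deficit falls by at least $w^2/32$.

Split the $2w$ items into a top half and a bottom half in the starting order. If $X'$ contains $e$ top items, then $Y'$ contains $e$ bottom items. Thus $e^2\le E$, and $e\le w/16$.

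It follows that $Y$ contains at most $s+e\le w/8$ top items. Equivalently, $X$ contains at most $w/8$ bottom items. Since $X$ has at least $w/4$ low items, the $w/8$ smallest top items are all low.

Let $r\le\theta$ be the rank of one of them. Initially $k_r\le w/8$. At least $7w/8$ of the $2w$ items have rank greater than $r$, so the frozen run ends with $k_r\ge w/2$, by (1). The frozen deficit therefore falls by at least $(w/8)(3w/8)\ge w^2/32$. ∎

### The recursion pays for itself

**Lemma 8.** Suppose that the calls completed so far in a round have total size $M$. At the end of the last of them,
$$K\le K_{\rm start}+\varepsilon w^2(32N-27M).\tag{4}$$
In particular, every round terminates.

*Proof.* Consider a call of size $\ell-1$ with $A$ marked boundaries and $L$ non-calm boundaries. The non-calm boundaries are covered by intervals in which more than $1/8$ of the boundaries are marked. A minimal subcover covers each boundary at most twice, so $L\le16A$.

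The retained sweep has at least $A/2$ active merges. For accounting, let each of its merges take effect at its starting time. By Lemma 7(a) and the bound on the number of swaps, the call changes $K$ by at most
$$5\varepsilon w^2(\ell-1)-\frac{Aw^2}{512}\le\varepsilon w^2\bigl(5(\ell-1)-32L\bigr).$$
The sizes of the children of this call sum to $L$. Hence $\sum L\ge M-N$, where the sum is over completed calls. Summing the last display gives (4). Since $K\ge0$, the total size $M$ is bounded. ∎

### Few inversions cross calm boundaries

**Lemma 9.** At the end of a call on $\ell$ blocks, at most $21w^2(\ell-1)$ inverted pairs of items of $J$ lie in different pieces.

*Proof.* Let $B_1,\dots,B_\ell$ be the blocks at the start of the call. Fix a threshold $\theta$, and let $m=m_\theta$ be the number of swaps at $\theta$ during the call. Call an item *stable* if it is high throughout the call or low throughout the call. At most $2m$ items are unstable.

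**Step 1: filling the carry.** Let $\kappa_i$ be the number of high items in the forward carry when it becomes block $i$, with $\kappa_1$ taken at the start of the sweep. Let $a$ be the least index with $\kappa_a\ge w/2$, or $a=\ell$ if there is none.

Let $h_i$ count the stable high items of $B_i$. Let $m^{(i)}$ count the swaps at $\theta$ during the forward merge that takes in $B_i$. For $1<i<a$ we have $w-\kappa_{i-1}>w/2\ge h_i/2$. So (1) and Lemma 5 give
$$\kappa_i\ge\kappa_{i-1}+h_i/4-2m^{(i)}.$$
Summing yields $\sum_{1<i<a}h_i\le2w+8m$. Thus $B_1,\dots,B_a$ contain at most $4w+8m$ stable high items.

Symmetrically, let $b$ be the greatest index at which the backward carry has at least $w/2$ low items, or $b=1$ if there is none. Then $B_b,\dots,B_\ell$ contain at most $4w+8m$ stable low items.

**Step 2: if a calm boundary $v$ satisfies $a<v<b-1$, then $(b-a)w\le12m$.** Put $d=b-a\ge3$, and consider the $d$ forward merges at boundaries $a,\dots,b-1$. At most $d/8$ of them are active, since $v$ is calm.

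Before these merges $\Psi_\theta=0$, since $\kappa_a\ge w/2$. The deficit is never negative. By Lemma 7(b), at most $32\varepsilon d$ of the merges are inactive and take in a block with at least $w/4$ low items.

Therefore all but $(1/8+32\varepsilon)d$ of the blocks $B_{a+1},\dots,B_{b-1}$ are more than three quarters high when the forward sweep reaches them. Symmetrically, all but that many are more than three quarters low when the backward sweep reaches them. At least
$$d-1-2(1/8+32\varepsilon)d\ge d/3$$
blocks have both properties. Each of them contains at least $w/2$ unstable items. Hence $dw/6\le2m$, as claimed.

**Step 3: a bound at every calm boundary.** Let $v$ be calm. In the original list, there are either at most $4w+20m$ stable high items to its left, or at most that many stable low items to its right. This follows from Step 1 if $v\le a$ or $v+1\ge b$, and from Steps 1 and 2 otherwise.

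A sweep moves at most $w$ items across $v$ in each direction. Adding these and the unstable items shows that, at the end of the call,
$$\min\{\text{high items left of }v,\ \text{low items right of }v\}\le5w+22m_\theta.\tag{5}$$

**Step 4: summing over thresholds.** For the analysis, sort each piece by the order at the end of the call. The remaining inversions are exactly those we must count. Let $c_\theta$ be the number of high items in the first $\theta$ positions of $J$. It equals the number of low items in the other positions.

Consider the piece containing position $\theta$.

- If the item at position $\theta$ is low, all $c_\theta$ of these high items lie to the left of the piece.
- If it is high, all $c_\theta$ of these low items lie to the right of the piece.

In either case, one end of the piece has at least $c_\theta$ high items to its left and at least $c_\theta$ low items to its right. If that end is an end of $J$, then $c_\theta=0$. Otherwise (5) applies. By (F1), the number of inversions is at most the footrule, which is
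$$2\sum_\theta c_\theta\le10\ell w^2+44\varepsilon w^2(\ell-1)\le21w^2(\ell-1).\qquad∎$$

### Completing the proof

Consider a round whose calls have total size $M$. Two items that finish in different blocks were placed in different pieces by some call, and their order in the list did not change afterwards. If they finish inverted, then they were inverted at the end of that call, or the adversary swapped them later. By Lemma 9,
$$K_{\rm end}\le(21+\varepsilon)w^2M.\tag{6}$$

Call the round *short* if $M<2N$, and *long* otherwise.

- A short round takes $O(n)$ steps and ends with $K\le44Nw^2$, by (6).
- A long round decreases $K$ by at least $11\varepsilon w^2M$, by (4). By (2), this is at least $\alpha$ times its duration $2\Gamma wM$.

The initial network takes $S=O(n\log n)$ steps. Its frozen run ends sorted, so it leaves $K\le2\alpha S$ by Lemma 5 and (F1). The long rounds preceding the first short round therefore take at most $2S$ steps in total. So a short round ends by time $O(n\log n)$.

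From then on, every round ends with $K\le44Nw^2$. Within a round, $K$ exceeds its starting value by at most $32\varepsilon Nw^2$ between calls, by (4), and by at most another $\varepsilon Nw^2$ during a call. Thus $I_t=O(Nw^2)=O(\alpha n)$ at all later times. ∎

## 4. Random swaps: proof of Theorem 2

The algorithm runs a sorting network of size $S$ once. It then repeats forward sweeps of the whole list with block size $w$, publishing the list after each sweep.

**Proposition 10.** For each $t\ge2S+\Gamma n$, this algorithm has $I_t=O(n(w+\alpha/w))$ with probability at least $1-e^{-n}$.

Theorem 2 follows from (F2) by taking $w$ to be the least power of two that is at least $\sqrt\alpha$. The case $w\ge n$ is trivial.

### Progress in the frozen run

Let $r$ be the vector of ranks in list order. For an integer $W\ge0$, define
$$Q_W(r)=\sum_{i=1}^{n'}\Bigl(w\Bigl\lfloor\frac{i-1}w\Bigr\rfloor-r_i-W\Bigr)_+ .$$
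The footrule equals $2\sum_i(i-r_i)_+$, so the number $I$ of inversions satisfies
$$I\le2Q_W+2n'(W+w).\tag{7}$$
Let $L_v(\theta)$ count the low items in the blocks after block $v$. It is zero for $v\ge N$. Counting each item once for each threshold gives
$$Q_W=\sum_{\theta=1}^{n'}L_{v(\theta)}(\theta),\qquad v(\theta)=\lfloor(\theta+W)/w\rfloor+1.\tag{8}$$

**Lemma 11.** If $R$ frozen forward sweeps transform $r$ into $r'$, then
$$Q_W(r')\le Q_{W+Rw}(r)+3n'we^{-W/(2w)}.$$

*Proof.* Consider one sweep. Fix $\theta$ with $v=v(\theta)<N$. Suppose the carry has $z$ low items and takes in a block with $f$ high items. By (1), its number of low items becomes at most
$$z-\tfrac12\min(z,f)\le z\bigl(1-f/(2w)\bigr)\le ze^{-f/(2w)}.$$
Also, a first block with $f$ high items has $w-f\le we^{-f/(2w)}$ low items.

The first $v+1$ blocks contain at least $(v+1)w-\theta\ge W$ high items. So the carry has at most $we^{-W/(2w)}$ low items when it becomes block $v+1$. Therefore, after the sweep,
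$$L'_v(\theta)\le L_{v+1}(\theta)+we^{-W/(2w)}.$$
By (8), one sweep gives $Q'_W\le Q_{W+w}+n'we^{-W/(2w)}$. Iterate, using $\sum_{k\ge0}e^{-k/2}<3$. ∎

### The effect of random swaps

Fix an integer $u$ with $w\le u\le n$. Consider consecutive deterministic time windows, numbered $0,1,\dots,h$ going *backwards* in time. In each window, start a fresh frozen run from the real state. The comparators may be chosen adaptively from the past.

Let $a$ and $b$ be the frozen and real rank vectors at the end of window $j$, and put
$$Z_j=\sum_i(a_i-b_i-2^ju)_+ .$$
Since $(x+y)_+\le x_++y_+$,
$$Q_{2^{j+1}u}(b)\le Q_{2^ju}(a)+Z_j.\tag{9}$$

**Lemma 12.** There is an absolute integer constant $C_1$ with the following property. If each window $j$ contains at most $2^jnu^2$ swaps, then $\Pr[\sum_jZ_j>C_1nu]\le e^{-n}$.

*Proof.* Put $\mu=1/(8u)$ and $\eta=2\mu^2/(n-1)$. Condition on the history before window $j$. During the window, let $d_i=a_i-b_i$ be the current difference on wire $i$. For $A>0$ define
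$$P(A)=\prod_i(1+Ae^{\mu d_i}),\qquad\rho_i=\frac{Ae^{\mu d_i}}{1+Ae^{\mu d_i}}.$$
The function $d\mapsto\log(1+Ae^{\mu d})$ is convex. By Lemma 5, comparators do not increase $P(A)$.

Just before a swap, index the wires by real rank. Put $p_i=\rho_i(e^\mu-1)$ and $q_i=\rho_i(1-e^{-\mu})$. A swap at $\theta$ multiplies $P(A)$ by
$$(1+p_{\theta+1})(1-q_\theta)\le1+p_{\theta+1}-q_\theta.$$
The expected multiplier is therefore at most
$$1+\frac1{n-1}\Bigl(q_n+\sum_{i=1}^n(p_i-q_i)\Bigr).\tag{10}$$

We have $p_i-q_i\le2\mu^2\rho_i$. Since $d_n\le n'-n<w$, we also have $q_n\le2\mu A$. Finally,
$$P((1+\eta)A)=P(A)\prod_i(1+\eta\rho_i)\ge P(A)\Bigl(1+\eta\sum_i\rho_i\Bigr).$$
So the value $P'$ after the swap satisfies
$$\mathbb E[P'(A)\mid\text{past}]\le\Bigl(1+\frac{2\mu A}{n-1}\Bigr)P((1+\eta)A).\tag{11}$$

At the end of the window, $e^{\mu Z_j}\le P(e^{-2^j/8})$. Apply (11) backwards through the $s\le2^jnu^2$ swaps. The parameter $A$ never exceeds
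$$e^{-2^j/8+\eta s}\le A_*:=e^{-2^j/16}.$$
At the start of the window all $d_i$ are zero. Hence
$$\mathbb E[e^{\mu Z_j}\mid\text{past}]\le\exp\Bigl(n'A_*+\frac{2\mu sA_*}{n-1}\Bigr)\le\exp\bigl(n(2+2^j)e^{-2^j/16}\bigr).$$
The series $\sum_j(2+2^j)e^{-2^j/16}$ converges. Successive conditioning gives $\mathbb E\exp(\mu\sum_jZ_j)\le e^{O(n)}$, and Markov's inequality completes the proof. ∎

### Proof of Proposition 10

Set $q=\lceil12\Gamma\alpha/w^2\rceil$, $u=qw$ and $R_j=3\cdot2^jq$. Then $u=O(w+\alpha/w)$. We show $I_t=O(nu)$, and may assume $u<n$.

A sweep takes fewer than $\Gamma n$ steps, so the number $R$ of sweeps completed by time $t$ is at least $S/(\Gamma n)$. Let $h\ge0$ be maximal with $\sum_{j<h}R_j\le R$. Going backwards from $t$, define the windows as follows.

- Each window $j<h$ contains $R_j$ sweeps.
- Window $h$ contains the remaining sweeps, of which there are fewer than $R_h$, and the initial network.
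- The unfinished last sweep does not affect the published list. It counts as idle time in window 0.

Since $R<2R_h$, we have $S\le2R_h\Gamma n$. Thus every window $j$ lasts at most $4R_j\Gamma n$ steps. It contains at most $12\cdot2^jq\Gamma\alpha n\le2^jnu^2$ swaps, so Lemma 12 applies.

Let $G_j$ be the real value of $Q_{2^{j+1}u}$ at the end of window $j$. Since $2^ju+R_jw=2^{j+2}u$, Lemma 11 and (9) give, for $j<h$,
$$G_j\le G_{j+1}+Z_j+3n'we^{-2^{j-1}}.$$
This also holds for $j=h$ with $G_{h+1}=0$, because the frozen run is sorted after the initial network. Summing gives $G_0\le\sum_jZ_j+O(nw)$. By Lemma 12 and (7), $I_t=O(nu)$ with probability at least $1-e^{-n}$. ∎

## 5. Bubble sort and insertion sort: proof of Theorem 3

In this section $w=1$ and $n'=n$. Every comparator acts on adjacent positions and puts the larger item on the right. Such a comparator increases no $L_v(\theta)$, and hence no $Q_W$.

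### Bubble sort

For $w=1$, a single comparator satisfies (1), and a sweep is a pass of bubble sort. The first $n-1$ passes form a sorting network. So the proof of Proposition 10 applies with $\Gamma=1$ and $S=(n-1)^2$. Including the unfinished pass in window 0 cannot increase the frozen $Q_W$. This proves (a). ∎

### Insertion sort

A *round* of insertion sort takes the items in positions $2,\dots,n$ in turn. It moves each one left by adjacent exchanges until it meets a smaller item or reaches the front. A round has three properties.

- It contains the comparators $(1,2),(2,3),\dots,(n-1,n)$ as a subsequence.
- It has at most $n$ steps without an exchange.
- It exchanges each pair of items at most once.

The next lemma is a form of the classical fact that a bubble pass moves every item that is too far right one place to the left.

**Lemma 13.** If a sequence of adjacent comparators contains $(1,2),\dots,(n-1,n)$ as a subsequence, then its frozen run satisfies $Q_W(\text{after})\le Q_{W+1}(\text{before})$.

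*Proof.* Fix $\theta$, and let $L^0_v$ be the initial values. The comparator $(v,v+1)$ replaces $L_v$ by $\max(L_{v+1},L_{v-1}-1)$. We have $L_0=\theta$ and $L_v^0-1\le L^0_{v+1}$, and no $L_v$ ever increases. By induction on $v$, after the $v$-th comparator of the subsequence,
$$L_v\le\max(L^0_{v+1},\theta-v).$$
For $v\ge\theta$ the right side is $L^0_{v+1}$. Now use (8). ∎

**Lemma 14.** During $s\ge n$ random swaps, with probability at least $1-2e^{-n}$, at most $24\sqrt{ns}$ pairs of items ever change their relative order.

*Proof.* Let $D_x$ be the maximum rank of item $x$ so far, minus its current rank. Put $\mu=\sqrt{n/s}$ and
$$\phi(d)=\frac{\cosh(\mu(d+1/2))}{\cosh(\mu/2)}.$$
Then $\phi(-1)=\phi(0)=1$ and $\phi(d)\ge e^{\mu d}/2$.

The bound (10) applies to the product $\prod_x\phi(D_x)$, with the nonnegative quantities
$$p=\frac{\phi(D_x+1)}{\phi(D_x)}-1,\qquad q=1-\frac{\phi(D_x-1)}{\phi(D_x)}.$$
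Here $p-q=2\cosh\mu-2\le2\mu^2$, and the item of rank $n$ has $q=0$. So each swap multiplies the expected product by at most $e^{4\mu^2}$. It follows that $\mathbb E\exp(\mu\sum_xD_x)\le2^ne^{4n}$, and thus $\sum_xD_x\le6\sqrt{ns}$ except with probability $e^{-n}$.

The same holds for $U_x$, the current rank minus the minimum rank so far. Suppose $x<y$ at the end but $x>y$ at some earlier time. Then their final ranks differ by less than $D_x+U_y\le2\max(D_x,U_y)$. There are at most $2\sum_xD_x+2\sum_yU_y$ such pairs. ∎

*Proof of Theorem 3(b).* An *epoch* consists of $\tau=150^2\alpha n$ steps. Call it *good* if at most $H=3600\alpha n$ pairs change their hidden order during it. By Lemma 14, an epoch is good with probability at least $1-2e^{-n}$.

Suppose a good epoch meets $k\ge1$ rounds. Count inversions against the hidden order at the end of the epoch. The initial list has at most $I_{\rm start}+H$ of them. There are at least $\tau-kn$ exchanges. All but at most $kH$ of these remove an inversion, and each of the others adds one. Hence
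$$I_{\rm end}\le I_{\rm start}-\tau+k(n+3H)\le I_{\rm start}-\tau+k\tau/2.$$
If $m$ consecutive good epochs contain $R$ complete rounds, their values of $k$ sum to at most $R+m+2$. Summing the last inequality and using $I_{\rm end}\ge0$ gives
$$R\ge m-2-2I_{\rm start}/\tau.\tag{12}$$

Put $B=4C_1+25$ and $u=150^2B\alpha^2$. We show $I_t=O(nu)$, and may assume $u<n$. Let $h\ge0$ be minimal with $2^{h+2}u\ge n$. Going backwards from $t$, let window $j\le h$ consist of $B2^ju$ epochs.

Window $j$ contains exactly $2^jnu^2$ swaps. There are at most $2Bn$ epochs in all, so $t\ge2Bn\tau$ suffices, and this is $O(\alpha n^2)$. With probability at least $1-(4Bn+1)e^{-n}$, all epochs are good and $\sum_jZ_j\le C_1nu$. Assume both events.

We show by downward induction on $j$ that, at the start of window $j$,
$$Q_{2^{j+2}u}\le\sum_{i>j}Z_i.$$
For $j=h$ both sides are zero. Given the claim for $j$, (7) shows that the window starts with at most $2(C_1+5)2^jnu$ inversions. By (12), its number of complete rounds is at least
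$$B2^ju-2-4(C_1+5)2^ju\ge3\cdot2^ju.$$
Lemma 13 and (9) now give $Q_{2^{j+1}u}\le\sum_{i\ge j}Z_i$ at the end of the window, which is the claim for $j-1$.

At time $t$ we obtain $Q_{2u}\le C_1nu$. By (7), $I_t=O(nu)=O(\alpha^2n)$. ∎

## 6. Lower bounds: proof of Theorem 4

Fix the algorithm's random bits and the history up to some moment. Suppose that at most $T$ comparisons remain until time $t$, and that the evolution ignores the algorithm. Let $\pi,\pi'$ be independent samples of the hidden order at time $t$. We claim that
$$\Pr[\operatorname{dist}(\pi,\pi')\le2D]\le16^{-T}\quad\Longrightarrow\quad\Pr[I_t\le D]\le2^{-T}.\tag{13}$$
Indeed, by the triangle inequality, any fixed list is within distance $D$ of $\pi$ with probability at most $4^{-T}$. The algorithm has at most $2^T$ possible outputs, so (13) follows by a union bound.

If $s$ random swaps remain, then $\operatorname{dist}(\pi,\pi')$ is distributed as the distance produced by $2s$ random swaps: undo the first sample and apply the second. Put $\alpha_0=4\cdot10^6$.

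**Both models, $\alpha\le\alpha_0$.** Random swaps are a legal adversary, so consider the last $T=\lfloor(n-1)/2^{13}\rfloor$ random swaps. At most $T$ comparisons occur among them.

Suppose a location $\theta$ occurs exactly once among the $2T$ swaps leading from $\pi$ to $\pi'$. Then the sets of the $\theta$ smallest items in $\pi$ and $\pi'$ differ, so every sequence of swaps from $\pi$ to $\pi'$ uses $\theta$. Thus $\operatorname{dist}(\pi,\pi')\le T$ requires at least $T/2$ of the $2T$ locations to repeat an earlier one.

Each location is a repeat with conditional probability at most $2^{-12}$. So this event has probability at most $2^{2T}2^{-6T}=16^{-T}$. Apply (13) with $D=T/2$.

In the remaining cases, consider the last $T=\lfloor10^{-6}n\rfloor$ steps.

**Random model, $\alpha_0<\alpha\le n^2$.** Let $F$ be the footrule produced by $s=2\alpha T$ random swaps. Put $v=2s/(n-1)=\Theta(\alpha)$, so that $1\le v\le n^2/2^{10}$.

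Until it reaches an end of the order, an item's displacement follows a walk $\xi$ with steps $+1$ and $-1$, each of probability $1/(n-1)$. We have $\mathbb E\xi_s^2=v$ and $\mathbb E\xi_s^4\le v+3v^2\le4v^2$. The Paley–Zygmund and Kolmogorov inequalities give
$$\Pr\bigl[|\xi_s|\ge\sqrt v/2\bigr]\ge\frac9{64},\qquad\Pr\Bigl[\max_{k\le s}|\xi_k|\ge n/4\Bigr]\le\frac1{64}.$$
At least $n/3$ items start more than $n/4+1$ positions from both ends. Hence $\mathbb EF\ge n\sqrt v/48$.

The transition operator of a single item's rank preserves 1-Lipschitz functions. Indeed, with $p=1/(n-1)\le1/2$, it maps consecutive differences $\Delta_r$ to $(1-2p)\Delta_r+p\Delta_{r-1}+p\Delta_{r+1}$, where $\Delta_0=\Delta_n=0$.

So the conditional expectation of $F$ after any number of swaps is a sum of 1-Lipschitz functions of the individual ranks. A swap changes two ranks by one. Given the past, each increment of the Doob martingale of $F$ therefore lies in an interval of length 4. By the Azuma–Hoeffding inequality,
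$$\Pr[F\le n\sqrt v/96]\le\exp\Bigl(-\frac{n^2v}{8\cdot96^2s}\Bigr)\le e^{-n/40000}\le16^{-T}.$$
By (F1), we may apply (13) with $D=n\sqrt v/384=\Omega(n\sqrt\alpha)$.

**Adversarial model, $\alpha_0<\alpha\le n$.** Let $g=\lfloor\alpha T/n\rfloor=\Theta(\alpha)$, so that $2\le g\le n/2$. The adversary forms $\lfloor n/g\rfloor$ groups of $g$ consecutive items and permutes each group uniformly and independently. This needs at most $ng/2\le\alpha T$ swaps, so it fits in the last $T$ steps.

By the inversion-table representation of a uniform permutation, $\operatorname{dist}(\pi,\pi')$ is a sum of at most $n$ independent variables with values in $[0,g]$. Its mean is $\lfloor n/g\rfloor g(g-1)/4\ge ng/16$. Hoeffding's inequality gives
$$\Pr[\operatorname{dist}(\pi,\pi')\le ng/32]\le e^{-n/512}\le16^{-T}.$$
Apply (13) with $D=ng/64=\Omega(\alpha n)$. ∎
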